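\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{mainquestion}{Main Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\plan}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\conv}{conv}

\title[Quadratic triangulations of lattice $3$-polytopes]
{Existence of quadratic triangulations is NP-complete in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that it is NP-complete to decide whether a lattice $3$-polytope has a \emph{quadratic} triangulation, that is, one that is regular, unimodular and flag. The problem remains hard for polytopes known to have a regular unimodular triangulation, a flag unimodular triangulation, and a toric ideal with a quadratic Gr\"obner basis.
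\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Motivation}
\label{sec:motivation}
Let $n_0=(1,0)$ and $k_0=(1,-2)$, and let $n_i$ and $k_i$, $i\in\Z/4\Z$, be their images under $i$ counterclockwise quarter turns. The lattice polytope
\[
P_0:=\conv\bigl\{(0,0,0),\ (n_i,2),\ (k_i,9),\ (k_i,10)\ :\ i\in\Z/4\Z\bigr\}
\]
looks like this from below:
\begin{center}
\begin{tikzpicture}[scale=1]
\foreach \a in {0,90,180,270}{
\begin{scope}[rotate=\a]
\draw (2,1)--(-1,2)--(0,1)--(1,0)--(0,0);
\draw[line width=1.8pt] (0,1)--(2,1);
\end{scope}}
\foreach \a in {0,90,180,270}{
\begin{scope}[rotate=\a]
\fill (0,1) circle (2pt) (2,1) circle (2pt);
\draw[fill=white] (1,1) circle (2.2pt);
\end{scope}}
\fill (0,0) circle (2pt);
\node at (1.27,-0.15) {$n_0$}; \node at (0.15,1.22) {$n_1$};
\node at (-1.27,0.15) {$n_2$}; \node at (-0.15,-1.22) {$n_3$};
\node[right] at (1,-2) {$k_0$}; \node[right] at (2,1) {$k_1$};
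\node[left] at (-1,2) {$k_2$}; \node[left] at (-2,-1) {$k_3$};
\end{tikzpicture}
\end{center}
Over the four white points the lower boundary of $P_0$ has half-integral height.

Suppose that some weights induce a unimodular triangulation of $P_0$. Over each of the eight points $n_i$, $k_i$, record how much the weight increases from the lowest lattice point to the next one, and let $x$ be a point where the increase is smallest. Whichever point this is, it forms a triangle of the picture together with a thick edge. We will see that the three lowest lattice points over the vertices of that triangle and the second lowest one over $x$ are pairwise adjacent in the triangulation. They span a tetrahedron of normalized volume two, so the triangulation is not flag.

What fails here is an ordering problem: each of eight points has to wait for one of two others. In this paper we build lattice $3$-polytopes whose ordering problems encode arbitrary Boolean formulas.

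\subsection{Framework}
A \emph{lattice polytope} $P\subset\R^d$ is a polytope with vertices in $\Z^d$. All our subdivisions are face-to-face and have lattice vertices. A subdivision is \emph{regular} if its cells are the domains of linearity of a convex function. A triangulation is \emph{unimodular} if its maximal simplices have normalized volume one, and \emph{flag} if every set of pairwise adjacent vertices spans a face. See~\cite{DRS,HPPS} for background.

\begin{definition}
A triangulation of a lattice polytope is \emph{quadratic} if it is regular, unimodular and flag.
\end{definition}

The \emph{toric ideal} $I_P$ has one variable for each lattice point of $P$, and is spanned by the binomials that correspond to two multisets of lattice points with the same size and sum. A quadratic triangulation gives $I_P$ a Gr\"obner basis with squarefree quadratic leading terms~\cite[Chapter~8]{Sturmfels}. It is the standard certificate that the toric ring of $P$ is both normal and Koszul.

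In the plane, its existence can be read off from the boundary.

\begin{theorem}[{Bruns--Gubeladze--Trung~\cite[\S3.2]{BGT}}]
\label{thm:BGT}
A lattice polygon has a quadratic triangulation if and only if it is a unimodular triangle or has at least four boundary lattice points.
\end{theorem}

\begin{mainquestion}
Is there an efficient criterion for the existence of a quadratic triangulation in dimension three, or in any fixed higher dimension?
\end{mainquestion}

Many sufficient conditions are collected in~\cite{HPPS}. Outside their range the question has been decided case by case. Corey and Payne~\cite{CoreyPayne} found quadratic triangulations of all smooth reflexive polytopes up to dimension nine, and hundreds of their cases come down to a heuristic search in dimension three. The base polytope of the Fano matroid has no quadratic triangulation~\cite{BCLLM,DFMR}, and one of the two proofs uses a SAT solver.

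Other triangulation problems in $\R^3$ are known to be NP-complete, such as triangulating a non-convex polyhedron without new vertices~\cite{RuppertSeidel} or a convex one with few tetrahedra~\cite{BDR}. Those results involve no lattice. To our knowledge, no hardness result for quadratic triangulations has been published, in any dimension.

A related issue is how much regularity adds to the other two conditions. Morales gives polytopes with a flag unimodular triangulation but no quadratic one, and asks whether such a polytope exists in dimension at most four~\cite[Problem~4.7]{Morales}. By Theorem~\ref{thm:BGT} there is none in dimension two, since three boundary points would form a triangle of edges.

\subsection{Result and outline of the proof}
We answer the Main Question in the negative, unless $\mathrm{P}=\mathrm{NP}$. A polytope is given by the list of all its lattice points, so the hardness does not come from large coordinates.

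\begin{theorem}
\label{thm:main}
Deciding whether a lattice $3$-polytope $P$ has a quadratic triangulation is NP-complete. It is NP-hard even if $P$ is promised to satisfy all of the following:
\begin{enumerate}
\item $P$ has a regular unimodular triangulation;
\item $P$ has a flag unimodular triangulation;
\item $I_P$ has a quadratic Gr\"obner basis.
\end{enumerate}
\end{theorem}

The lattice triangulations of a pyramid of height one are the cones over those of its base. Together with Theorem~\ref{thm:BGT} this settles every dimension.

\begin{corollary}
For fixed $d$, deciding whether a lattice $d$-polytope has a quadratic triangulation takes polynomial time if $d\le 2$ and is NP-complete if $d\ge3$.
\end{corollary}

The polytope $P_0$ satisfies (1)--(3) as well (Example~\ref{ex:P0}). So Morales' question has a positive answer in the smallest possible dimension.

The proof has three ingredients. In Section~\ref{sec:chimneys} we study polytopes with a steep, half-integral lower boundary made of three types of pieces. Such a polytope has a quadratic triangulation exactly when the vertices of a planar subdivision can be ordered subject to local rules. In Section~\ref{sec:networks} we prove that a planar ordering problem is NP-hard. Section~\ref{sec:pieces} provides lattice polygons that enforce the constraints of this problem, and in Section~\ref{sec:proof} we assemble them.

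\section{Triangulating polytopes with a half-integral floor}
\label{sec:chimneys}

Consider the points
\[
b=(0,0),\quad o=(1,0),\quad c=(2,0),\quad s=(0,1),\quad x=(1,1).
\]
A \emph{wedge} is a polygon unimodularly equivalent to the triangle $\conv(b,c,x)$, and a \emph{switch} is one equivalent to the trapezoid $\conv(b,c,x,s)$. Each comes with a labelling of its lattice points by these letters. We call the edge $bc$ a \emph{bridge} and $o$ its \emph{midpoint}. In a wedge, $x$ is the \emph{apex}.

\begin{definition}
A \emph{plan} is a regular subdivision $\plan$ of a lattice polygon $\Pi$ into unimodular triangles, wedges and pairwise disjoint switches, such that:
\begin{itemize}
\item[(C)] lattice points that pairwise lie in a common cell all lie in one cell.
\end{itemize}
A \emph{schedule} for $\plan$ is a total order $\prec$ on its vertices such that:
\begin{itemize}
\item[(W)] in no wedge does $x$ precede both $b$ and $c$;
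\item[(S)] if, in a switch, $x$ precedes both $b$ and $c$, then $x\prec s$.
\end{itemize}
\end{definition}

Every lattice point of $\Pi$ is either a vertex of $\plan$ or a midpoint. Let $\plan^\circ$ be the triangulation obtained by cutting every switch along $bx$.

\begin{definition}
A \emph{floor} for $\plan$ is a convex function $f\colon\Pi\to\R$ whose domains of linearity are the triangles of $\plan^\circ$, such that:
\begin{itemize}
\item[(F1)] $f$ takes values in $\Z$ at vertices and in $\frac12+\Z$ at midpoints;
\item[(F2)] $f(s)+f(o)=f(b)+f(x)+\frac12$ in every switch;
\item[(F3)] $f(p)+f(q)>2f\bigl(\frac{p+q}2\bigr)+1$ for all lattice points $p,q$ that lie in no common cell of $\plan$.
\end{itemize}
With $H:=1+\max f$, we associate to $f$ the lattice $3$-polytope
\[
P_f:=\{(v,z)\ :\ v\in\Pi,\ f(v)\le z\le H\}.
\]
\end{definition}

In this section we write $v_j:=(v,\lceil f(v)\rceil+j)$ for a lattice point $v\in\Pi$. Both $v_0$ and $v_1$ lie in $P_f$, and (F2) says that
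\begin{equation}
\label{eq:switch}
s_0+o_0=b_0+x_1=b_1+x_0.
\end{equation}
The main result of this section is the following.

\begin{theorem}
\label{thm:schedule}
Let $f$ be a floor for a plan $\plan$. Then $P_f$ has a quadratic triangulation if and only if $\plan$ has a schedule.
\end{theorem}

We start with necessity. Suppose that weights $h$ induce a unimodular triangulation of a polytope $P$. Every half-integral point of $P$ is a vertex or the midpoint of an edge. So, among the unordered pairs of lattice points of $P$ with a given sum, exactly one spans a face, and by convexity it is the unique pair of least total weight. This standard observation is also the starting point of~\cite{BCLLM,CoreyPayne,DFMR}.

\begin{lemma}
\label{lemma:necessary}
Suppose that $h$ induces a quadratic triangulation of $P_f$. Order the vertices of $\plan$ by increasing $\delta(v):=h(v_1)-h(v_0)$, with ties broken arbitrarily. This order is a schedule.
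\end{lemma}

\begin{proof}
If $pq$ is an edge of $\plan^\circ$, then $p_0q_0$ is an edge of $P_f$. It has lattice length one, by (F1) in the case of a bridge. So it belongs to the triangulation.

Now let $p,q$ be vertices of a triangle of $\plan^\circ$, possibly equal, and suppose that $p_1+q_0=p'_i+q'_j$ for two lattice points of $P_f$. Then $p'+q'=p+q$ and
\[
f(p')+f(q')\le f(p)+f(q)+1=2f\Bigl(\frac{p'+q'}2\Bigr)+1.
\]
By (F3), $p'$ and $q'$ lie in a common cell of $\plan$. This has three consequences.
\begin{enumerate}
\item[(a)] If $p=q$, then $p'=q'=p$. Hence $p_0p_1$ is an edge of the triangulation.
\item[(b)] If $pq$ is an edge of $\plan$ other than a bridge, then $\{p',q'\}=\{p,q\}$. The only pairs with sum $p_1+q_0$ are $\{p_1,q_0\}$ and $\{p_0,q_1\}$. Hence $p_1q_0$ is an edge whenever $p\prec q$.
\item[(c)] In a switch, the only pairs with sum $b_0+x_1$ are the three in~\eqref{eq:switch}. Hence, if $x\prec b$, then $x_1b_0$ or $s_0o_0$ is an edge.
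\end{enumerate}

In a wedge or a switch, $x_1$ cannot be adjacent to both $b_0$ and $c_0$. Otherwise $b_0,c_0,x_0,x_1$ would be pairwise adjacent, so they would span a face of normalized volume two. Together with (b) this proves (W).

Suppose that (S) fails, so that $s\prec x$, $x\prec b$ and $x\prec c$. By (b), $x_1c_0$ is an edge. So $x_1b_0$ is not, and $s_0o_0$ is an edge by (c). By (b) again, $s_1$ is adjacent to $b_0$ and $x_0$, so the triangle $b_0x_0s_1$ is a face. But~\eqref{eq:switch} gives $b_0+x_0+s_1=2s_0+o_0$. Thus the barycenter of this triangle lies on the edge $s_0o_0$, a contradiction.
\end{proof}

For the converse we first fill the gap between $f$ and its integer rounding, and then use the staircase construction for chimneys~\cite[Theorem~2.8]{HPPS}. There are two choices to make.

First, declare some of the switches to be \emph{flipped}. Let $\T$ be the unimodular triangulation of $\Pi$ obtained by cutting all wedges and switches along $ox$, the flipped switches also along $os$, and the other switches also along $bx$. Second, orient the edges of $\T$ so that no triangle is a directed cycle and all edges at a midpoint point towards it.

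Let $\varphi$ be the function that is affine on the triangles of $\T$ and equals $\lceil f\rceil$ at lattice points. The triangulation $\Theta$ of $P_f$ has the following tetrahedra.
\begin{itemize}
\item The tetrahedron $b_0c_0x_0o_0$ for each wedge and each switch, and the tetrahedron $b_0x_0o_0s_0$ for each flipped switch. They are unimodular by (F1) and~\eqref{eq:switch}, and they fill the region between the graphs of $f$ and $\varphi$.
\item A \emph{staircase} over each triangle of $\T$. List the pairs $(v,j)$, where $v$ is a vertex of the triangle and $0\le j<H-\varphi(v)$, by increasing $j$ and, for equal $j$, along the orientation. Start with the triangle in the graph of $\varphi$, and at the step $(v,j)$ move its vertex $v_j$ to $v_{j+1}$. Each step sweeps out a unimodular tetrahedron.
\end{itemize}
Neighboring staircases fit together, because the order of the steps at the two ends of an edge depends only on that edge. We will use that
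\begin{equation}
\label{eq:adjacent}
\text{if $p\ne q$, $j\ge1$, and $p_jq_0$ is an edge of $\Theta$, then $p\to q$ is an edge of $\T$.}
\end{equation}

\begin{lemma}
\label{lemma:flag}
The triangulation $\Theta$ is flag provided that
\begin{itemize}
\item every wedge and every unflipped switch has $b\to x$ or $c\to x$, and
\item every flipped switch has $b\to s$ or $x\to s$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K$ be a set of pairwise adjacent vertices. Every edge of $\Theta$ lies over a cell of $\plan$, so by (C) all of $K$ lies over one cell $\sigma$.

Suppose that $\sigma$ is a wedge or a switch and $b_0,c_0\in K$. No point over $s$ is adjacent to $c_0$. By~\eqref{eq:adjacent} and the hypothesis, no point $p_j$ with $p\in\{b,c,o,x\}$ and $j\ge 1$ is adjacent to both $b_0$ and $c_0$. (In a flipped switch, $bx$ is not an edge of $\T$.) So $K\subseteq\{b_0,c_0,x_0,o_0\}$.

Suppose that $\sigma$ is a flipped switch, $b_0,x_0\in K$ and $c_0\notin K$. In the same way, \eqref{eq:adjacent} and the hypothesis give $K\subseteq\{b_0,x_0,o_0,s_0\}$.

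In all other cases the edges between points of $K$ belong to staircases. Then $K$ projects to a set of pairwise adjacent vertices of $\T$ in $\sigma$, and such a set lies in a triangle of $\T$. In the staircase over this triangle, the tetrahedra containing a given vertex form an interval. Pairwise intersecting intervals have a common element, so $K$ spans a face.
\end{proof}

\begin{lemma}
\label{lemma:regular}
If the orientation of $\T$ is induced by a total order, then $\Theta$ is regular. In particular, $P_f$ always has a regular unimodular triangulation.
\end{lemma}

\begin{proof}
Let $g$ be a convex function whose domains of linearity are the cells of $\plan$, and let $\varepsilon>0$ be small. Define $G$ on the lattice points of $\Pi$ by $G(o)=g(o)-\varepsilon$ at midpoints, $G(s)=g(s)+2\varepsilon$ in unflipped switches, and $G=g$ elsewhere.

For $0\le\tau\le2\varepsilon$ the weights $G_\tau:=G+\tau\varphi$ are close to $g$. So they induce a refinement of $\plan$, which can be computed cell by cell. In a wedge or a switch, subtract an affine function to make $G_\tau$ vanish at $b$, $c$ and $x$. By (F1) and (F2) we are left with
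\[
G_\tau(o)=\frac\tau2-\varepsilon,\qquad
G_\tau(s)=\begin{cases}\tau/2&\text{in a flipped switch,}\\ \tau/2+2\varepsilon&\text{in an unflipped switch.}\end{cases}
\]
Since $b+c=2o$, $b+x=o+s$ and $c+s=o+x$, we find that:
\begin{itemize}
\item $G_0=G$ induces $\T$;
\item $\{b,x,o,s\}$ is a lower facet for $G_\varepsilon$, in every flipped switch;
\item $\{b,c,x,o\}$ is a lower facet for $G_{2\varepsilon}$, in every wedge and every switch.
\end{itemize}

Choose numbers $\rho(v)\in(0,1)$ that increase along the total order. For large $L$ put
\[
h(v_j):=L\,G(v)+\sum_{i=0}^{j-1}\bigl(i+\rho(v)\bigr),
\qquad
w_t(v):=\min_j\Bigl(h(v_j)-t\bigl(\varphi(v)+j\bigr)\Bigr).
\]
If $\ell$ is an affine function on $\R^2$ with $\ell\le w_t$, then $\ell(v)+tz\le h(v,z)$ at all lattice points of $P_f$. Hence every lower facet for $w_t$ gives a lower face for $h$. It consists of the points $v_j$ that attain the minimum, where $v$ runs over the points of that facet.

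For $t=-L\tau$ the minimum is attained only at $j=0$, and $w_t=LG_\tau$. So $\tau=\varepsilon$ and $\tau=2\varepsilon$ yield the tetrahedra below the graph of $\varphi$.

For a step $(v,j)$ take $t=j+\rho(v)$. Then $w_t-LG$ does not depend on $L$, so $w_t$ induces $\T$ when $L$ is large. Over $v$ the minimum is attained at $v_j$ and $v_{j+1}$. Over any other point it is attained only at the vertex reached by the earlier steps. This yields the tetrahedra of the staircases.

Thus every tetrahedron of $\Theta$ is a lower facet for $h$, so $h$ induces $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schedule}]
One direction is Lemma~\ref{lemma:necessary}. Given a schedule, extend it by putting the midpoints last. Flip exactly the switches in which $x$ precedes both $b$ and $c$, and orient each edge of $\T$ from its earlier to its later end. Conditions (W) and (S) give the hypotheses of Lemma~\ref{lemma:flag}, and Lemma~\ref{lemma:regular} applies too.
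\end{proof}

If squares are allowed as leading terms, no schedule is needed.

\begin{lemma}
\label{lemma:groebner}
The toric ideal of $P_f$ has a quadratic Gr\"obner basis.
\end{lemma}

\begin{proof}
Choose distinct numbers $\rho(v)\in(0,1)$. Let $\mu(v)=1$ at midpoints and $\mu(v)=0$ at vertices. Give the lattice point $(v,z)$ the weight
\[
\bigl(f(v),\ \mu(v),\ (z+\rho(v))^2\bigr)\in\R^3,
\]
and take a term order that compares degrees first and then total weights, lexicographically. Call a multiset of lattice points \emph{reduced} if no pair in it can be replaced by a lighter pair with the same sum. It suffices to show that a reduced multiset is determined by its size and its sum.

Without flips, $\Theta$ is a unimodular triangulation whose simplices lie over triangles of $\plan^\circ$. So a pair that lies over no triangle of $\plan^\circ$ can be replaced by one that does, and this lowers the first weight. A pair over the midpoint of a bridge $bc$ can be replaced by a pair over $b$ and $c$. This keeps the first weight and lowers the second.

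By (C), a reduced multiset therefore lies over one triangle of $\plan^\circ$, and at most one of its members lies over a midpoint. Its projection to $\Pi$ is then determined by its size and sum. Finally, no transfer of one unit of height between two members lowers the third weight. So the heights arise by starting from the lowest points and repeatedly raising, among the members below height $H$, one with least $z+\rho(v)$. This determines the multiset.
\end{proof}

\section{A planar ordering problem}
\label{sec:networks}

\begin{definition}
A \emph{network} consists of finitely many real unknowns, called \emph{points}, and of constraints of three kinds:
\begin{align*}
&\text{\emph{arcs}:}&& A<B;\\
&\text{\emph{gates} }(A,B,D,C)\text{:}&& \min(B,C)<\min(A,D);\\
&\text{\emph{relays} }(A,B,U,V)\text{:}&& A<V,\ \text{ and }\ (A<B\ \text{ or }\ U<V).
\end{align*}
Its graph has a node for each point, gate and relay. Each arc is an edge, and each gate or relay is joined to its four points. We require this graph to have maximum degree at most four and to come with a plane embedding. The neighbors of each gate or relay must appear in the listed cyclic order, clockwise in the case of a relay.
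\end{definition}

Gates are AND/OR precedence constraints~\cite{MSS}, and relays resemble the alternative arcs in Papadimitriou's polygraphs~\cite{Papadimitriou}. What we need is a planar version with exactly these constraints. All inequalities are strict, so a solution can be perturbed to have distinct values.

\begin{proposition}
\label{prop:network}
It is NP-hard to decide whether a network has a solution.
\end{proposition}

\begin{proof}
We reduce from planar monotone $3$-SAT, which is NP-complete~\cite{deBergKhosravi}. An instance has clauses of at most three literals, each clause all positive or all negative. It comes with a plane drawing of the variable--clause incidence graph, in which the variables lie on a line, the positive clauses with their edges above it, and the negative ones below it.

For each variable take two relays $(A,B,U,V)$ and $(A',B',V,U)$. We read $U<V$ as ``true''. We call $(A,B)$ the \emph{root pair} of the positive literal, and $(A',B')$ that of the negative literal. In any solution, the root pair of a false literal is increasing.

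To \emph{attach a gate} to a pair $(A,B)$ means to add new points $C,D$ and the gate $(A,B,D,C)$. This creates the \emph{straight pair} $(C,D)$ and the \emph{side pair} $(C,A)$. If $(A,B)$ is increasing, the gate forces both new pairs to be increasing.

Consider a literal with $m$ occurrences and root pair $(C_0,D_0)$. For $i=1,\dots,m$ do the following:
\begin{itemize}
\item attach a gate to $(C_{i-1},D_{i-1})$, with new points $C_i,D_i$;
\item attach a gate to the side pair $(C_i,C_{i-1})$, with new points $C_i',D_i'$;
\item attach a gate to $(C'_i,D'_i)$, with new points $C''_i,D''_i$.
\end{itemize}
The \emph{end pair} of the $i$-th occurrence will be $(C_i'',D_i'')$ or $(C_i'',C_i')$. For a clause with end pairs $(E_1,F_1),\dots,(E_r,F_r)$, in the cyclic order of the drawing, add the arcs $F_j<E_{j+1}$, with indices modulo $r$.

To embed the graph, draw gates and relays as quadrilaterals with their points as corners. Those of one variable are glued along sides to form a disk, with both relays clockwise. On its boundary the occurrences of each literal are consecutive, so we can follow the given drawing. The two candidates for an end pair run along the boundary in opposite directions. We choose the one that lets the arcs of its clause be drawn without crossings. No point lies in more than four constraints.

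If the network has a solution, no clause can have all its end pairs increasing. So every clause contains a true literal.

Conversely, take a satisfying assignment. In each clause, give the end pairs values in $(0,1)$ so that the arcs hold and the end pairs of false literals are increasing. This is possible because some literal of the clause is true.

For a false literal choose $3>C_0>\dots>C_m>2$ and $C_i<D_i<3$. Give those of $C'_i,D'_i,D''_i$ that have no value yet a value in $(1,2)$, with $C'_i<D'_i$. In every gate of this literal, the new point in the role of $C$ is then smaller than the points in the roles of $A$ and $D$.

For a true literal choose
\[
D_0<\dots<D_m<C_0<\dots<C_m<D'_1,\dots,D'_m<0,
\]
and give its remaining points positive values. In every gate of this literal, the point in the role of $B$ is then smaller than those in the roles of $A$ and $D$.

Finally choose $U,V>3$, in the order given by the truth value. All constraints hold.
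\end{proof}

\section{Tiles and blocks}
\label{sec:pieces}

We now describe the lattice polygons from which our plans are made. To \emph{split} a bridge that lies in no switch means to cut the adjacent wedges along $ox$ into unimodular triangles. This turns a plan into a plan: regularity is kept by lowering the weight at $o$ slightly, and (C) is kept because $b$ and $c$ no longer share a cell. Splitting deletes the conditions (W) of these wedges and creates no new ones.

It is enough to check (C) for vertices, since every cell that contains a midpoint contains both ends of its bridge.

The \emph{tile} is the square $\conv(k_0,k_1,k_2,k_3)$ of Section~\ref{sec:motivation}, subdivided into ten wedges. Each bridge $n_ik_i$ has the apexes $n_{i-1}$ and $k_{i+1}$, and the bridge $n_1n_3$ has the apexes $n_0$ and $n_2$.

This subdivision is a plan. It is induced by the weights $0$ at the corners $k_i$, $-4$ at $n_0,n_2$, and $-5$ at $n_1,n_3$. Its edges are $n_1n_3$ and the pairs at distance at most two in the cyclic sequence $k_0,n_0,k_1,n_1,k_2,n_2,k_3,n_3$. So its only $3$-cycles are the ten wedges, which gives (C).

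We use three types of tiles, and their rotations:
\begin{itemize}
\item a \emph{blank tile} has all five bridges split;
\item a \emph{source tile} with \emph{input} $k_0$ has $n_3k_3$ split;
\item a \emph{gate tile} with \emph{inputs} $k_0$ and $k_2$ has $n_3k_3$ and $n_1k_1$ split.
\end{itemize}

\begin{lemma}
\label{lemma:tile}
An order on the corners of a source or gate tile extends to a schedule of the tile if and only if the first corner is an input.
\end{lemma}

\begin{proof}
Each of the eight points $n_i,k_i$, except for the inputs, is the apex of a remaining wedge. So the first of the eight is an input. Conversely, by symmetry assume that $k_0$ is the first corner. Insert $n_3,n_2,n_1,n_0$, in this order, directly after $k_0$. Then every remaining wedge satisfies (W). The midpoints of split bridges can go anywhere.
\end{proof}

\begin{example}
\label{ex:P0}
Split only $n_1n_3$, and let $f$ take the values $0$ at the origin, $2$ at the $n_i$ and $9$ at the $k_i$. Across each interior edge the slope of $f$, per unit of lattice distance, increases by $\frac32$, $4$ or $7$. For lattice points $p,q$ in no common cell one checks that $f(p)+f(q)-2f(\frac{p+q}2)\ge\frac32$. So $f$ is a floor, and $P_f=P_0$.

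All eight points $n_i,k_i$ are apexes, so there is no schedule, and $P_0$ has no quadratic triangulation. Now orient $n_i\to n_{i-1}$, and orient the other edges of $\T$ along a total order with the $n_i$ first and the midpoints last. Lemma~\ref{lemma:flag} gives a flag unimodular triangulation. By Lemmas~\ref{lemma:regular} and~\ref{lemma:groebner}, $P_0$ also has properties (1) and (3) of Theorem~\ref{thm:main}.
\end{example}

The second piece is the rectangle $[0,4]\times[0,2]$. Put $r_i=(i,0)$, $t_i=(i,2)$, $s=(1,1)$ and $s'=(3,1)$. The \emph{switch block} is the subdivision in Figure~\ref{fig:block}. It has a switch with $b=r_0$, $c=t_0$, $x=t_1$, the wedges $ss'r_3$, $ss't_3$ and $r_4t_4s'$, and seven unimodular triangles.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.15]
\fill[black!15] (0,0)--(1,1)--(1,2)--(0,2)--cycle;
\draw (0,0) rectangle (4,2);
\foreach \i in {0,1,2,3} \draw (1,1)--(\i,0);
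\foreach \i in {1,2,3} \draw (1,1)--(\i,2);
\foreach \i in {3,4} \draw (\i,0)--(3,1)--(\i,2);
\draw[line width=1.8pt] (0,0)--(0,2) (4,0)--(4,2) (1,1)--(3,1);
\foreach \i in {0,...,4}{
\fill (\i,0) circle (1.7pt) node[below] {$r_\i$};
\fill (\i,2) circle (1.7pt) node[above] {$t_\i$};}
\fill (1,1) circle (1.7pt) node[left] {$s$};
\fill (3,1) circle (1.7pt) node[right=2pt] {$s'$};
\foreach \i in {0,2,4} \draw[fill=white] (\i,1) circle (2pt);
\node at (7,1) {$\begin{array}{rrrrr}14&3&1&0&1\\ 10&-1&-1&-1&1\\ 6&3&1&0&1\end{array}$};
\end{tikzpicture}
\caption{The switch block and weights that induce it. Bridges are thick and the switch is shaded}
\label{fig:block}
\end{figure}

This is a plan too. The weights in the figure show regularity. For (C), note that two boundary vertices share a cell only if they are consecutive on the boundary or are $r_0$ and $t_1$. Moreover, the only vertices that share a cell with each of $s$ and $s'$ are $r_3$ and $t_3$.

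A \emph{plain block} is obtained by lowering the weight of $s$ slightly. This cuts the switch into the wedge $r_0t_0s$ and a unimodular triangle. A \emph{blank block} is a plain block with $ss'$ split. Both are plans. The conditions of a blank block hold whenever $s$ and $s'$ come last.

\begin{lemma}
\label{lemma:block}
In a schedule of a switch block or a plain block with $r_3\prec r_4$ and $t_3\prec t_4$, the point $s$ precedes $r_3$ and $t_3$. Conversely, if $s$ precedes $r_3$ and $t_3$, and $s'$ comes last, then the three wedges that contain $s'$ satisfy (W).
\end{lemma}

\begin{proof}
Among $s,s',r_3,r_4,t_3,t_4$, the first cannot be $s'$, $r_3$ or $t_3$, by (W). By assumption it is not $r_4$ or $t_4$. The converse is immediate.
\end{proof}

\section{Assembling the polytope}
\label{sec:proof}

We use coordinates $(X,Y)$ in the plane. Let $W$ be a multiple of four, and fill the strip $[0,W]\times[0,2]$ with translates of blocks.

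The unimodular map $(X,Y)\mapsto(3X-Y-1,\,2-X)$ sends the parallelogram
\[
\conv\{(0,0),(1,0),(3,10),(4,10)\}
\]
to the tile. A \emph{layer} is the rectangle $[0,W]\times[0,10]$, filled with $W-3$ consecutive translates of this parallelogram and with three \emph{end triangles} on either side. On the left these are
\[
\conv\{(0,0),(i,10),(i+1,10)\},\qquad i=0,1,2,
\]
and on the right they are the images of these under the half turn of the rectangle. Each end triangle has at least four boundary lattice points, and we fix a quadratic triangulation of it by Theorem~\ref{thm:BGT}.

Put a layer on top of the strip, and continue upwards by reflecting each layer in its top side. Reflect the result in the line $Y=1$ to get layers below the strip. Finally choose a type for each block, and a type and a rotation for each tile. We call the resulting subdivision of a rectangle a \emph{board}. Combinatorially, the tiles form two square grids, one above the strip and one below it.

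\begin{lemma}
\label{lemma:board}
Every board is a plan. It has a floor $f$ that is computable in polynomial time and bounded by a polynomial in the size of the board. The polytope $P_f$ has a flag unimodular triangulation.
\end{lemma}

\begin{proof}
\emph{Condition (C).} Suppose that a subdivided polygon is cut by a straight chord made of edges, and that both parts satisfy (C). Lattice points that pairwise share a cell cannot lie strictly on both sides of the chord. Two points of the chord that share a cell on one side do so on the other side as well. So the whole subdivision satisfies (C). A board falls into tiles, blocks and end triangles by successive cuts of this kind.

\emph{Regularity.} Let $w$ be the convex function given by the weights of Figure~\ref{fig:block}. On the $j$-th block, $j=0,1,\dots$, take
\[
w(X-4j,Y)-j(5+4Y)+20\sum_{i\ge1}\max(0,X-4i).
\]
These functions glue to a convex function on the strip, which induces a switch block in every position. On each horizontal side of the strip it gives a strictly convex integer sequence $q(0),\dots,q(W)$.

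On the opposite side of the adjacent layer use the weights $q(X-3)$ for $X\ge3$, extended to a strictly convex integer sequence. Comparing the slopes on the two sides shows that this cuts the layer into its parallelograms and end triangles. Reflect these weights into the further layers, and add a sufficiently large crease along each horizontal line where a layer begins. All values so far are polynomially bounded.

Now multiply by a large factor and add local perturbations. These subdivide the tiles and end triangles, and turn switch blocks into plain or blank ones. They can be taken to vanish on the common sides of the pieces, with one exception: two neighboring end triangles share a side of lattice length two, and we scale their perturbations to agree at its middle point. The perturbations come from a fixed finite list, so a polynomial factor suffices. After clearing bounded denominators we obtain a polynomially bounded convex function $g$. Its domains of linearity are the cells of the board, and it is integral on $\frac12\Z^2$.

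\emph{The floor.} Let $f_0$ be affine on the triangles of $\plan^\circ$. Give it the value $1$ at the point $s$ of each block and the value $\lfloor Y/2\rfloor$ at every other vertex. Put $f:=Mg+f_0$. Cells have bounded diameter, so the changes of slope of $f_0$ across edges are bounded. Thus $f$ is strictly convex across all edges of the board for a suitable absolute integer constant $M\ge4$.

In a switch, $f_0$ takes the values $0,\frac12,1,1,1$ at $b,o,c,s,x$. This gives (F2), and with it strict convexity across $bx$. Along a bridge $ss'$ the function $f_0$ drops from $1$ to $0$. Along any other bridge $Y$ changes by $2$ or $6$. This gives (F1).

If $p,q$ lie in no common cell, then $g(p)+g(q)-2g(\frac{p+q}2)$ is a positive integer. Since $|f_0-Y/2|\le\frac12$, the same expression for $f$ is at least $M-2>1$. This gives (F3).

\emph{A flag triangulation.} Flip no switch. Order the lattice points in five groups: the points $n_i$ of all tiles, the corners of all blocks, the points $s,s'$ of all blocks, the remaining vertices, and the midpoints. Orient $\T$ along this order, except that $n_i\to n_{i-1}$ in each tile. No triangle of $\T$ has three vertices in the first group, so none is a directed cycle.

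An apex $n_i$ receives an edge from $n_{i+1}$, which is an end of its bridge. Every other apex, and the point $x$ of every switch, lies in a later group than an end of its bridge. So Lemma~\ref{lemma:flag} applies.
\end{proof}

\begin{lemma}
\label{lemma:layout}
From a network one can construct, in polynomial time, a board that has a schedule if and only if the network has a solution.
\end{lemma}

\begin{proof}
We treat schedules as assignments of distinct real numbers. By Lemma~\ref{lemma:tile} we may forget the inner vertices of tiles. A source or gate tile then only demands that its first corner be an input. Tiles and blocks are blank unless stated otherwise. Corners of tiles for which we specify no role are called \emph{idle}. They are never inputs.

A \emph{wire} from a corner $p$ to a corner $q$ is a path of corners in one of the two grids. Each step crosses a source tile of its own, along a side or a diagonal, starting at the input. A wire forces $p<q$. Conversely, if $p<q$ we can assign increasing values along it, provided that idle corners come later.

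A \emph{point} is a corner at which up to four wires start or end diagonally. A \emph{gate} $(A,B,D,C)$ is a gate tile with inputs $B,C$ and other corners $A,D$.

The two remaining gadgets involve a block. Write $t_i^+$ for the grid neighbor above $t_i$, and $r_i^-$ for the one below $r_i$. In both gadgets the tiles on the edges $t_3t_4$ and $r_3r_4$ are source tiles with inputs $t_3$ and $r_3$. By Lemma~\ref{lemma:block} this forces $s<r_4^-$. Conversely, if $s<r_4^-$, then these two tiles and the wedges at $s'$ can be satisfied: put $r_3$ and $t_3$ directly after $s$, and $s'$ last.

\emph{Relay.} Take a switch block, and put
\[
A:=t_2^+,\qquad B:=r_4^-,\qquad U:=r_0,\qquad V:=t_0^+.
\]
These terminals appear clockwise. Make the tile on $t_1t_2$ a source tile with input $A$, and the tile on $t_0t_1$ a source tile with input $t_1$. As $t_1<t_0$, the conditions become
\[
A<t_1<V,\qquad s<B,\qquad t_1<s\ \text{ or }\ U<t_1.
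\]
They imply the relay constraint. Conversely, suppose that the relay constraint holds. If $A<B$, put $t_1$ and then $s$ directly after $A$. If $U<V$, put $t_1$ directly before $V$, and $s$ directly before $B$.

\emph{Passage through the strip.} Take a plain block, and run a wire from $r_4^-$ to $r_0$. The conditions become
\[
\min(r_0,t_0)<s<r_4^-<r_0.
\]
They can be met exactly when $t_0<r_4^-$. So a wire that arrives at $t_0$ can be continued from $r_4^-$. Exchanging the roles of the upper and lower sides gives a passage in the other direction.

It remains to arrange the gadgets. Draw the graph of the network, with its given embedding, by straight lines on a grid of polynomial size~\cite{FPP}. Shear the drawing so that the nodes have distinct abscissas. Then apply a map $(X,Y)\mapsto(X,Y-\psi(X))$, with $\psi$ piecewise linear, that moves the relay nodes to height $0$ and all other nodes to height $1$. After a small perturbation the edges are polygonal paths that cross the horizontal axis transversally. There are polynomially many bends and crossings, and disjoint parts of the drawing have inverse-polynomial distance.

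Magnify the drawing by a polynomial factor and lay it over the two grids, with the axis along the strip. Replace nodes and crossings by the gadgets above, each of which has bounded size. Replace edges by wires, which we keep apart except at their ends. An arc $A<B$ is directed from $A$ to $B$. At a gate the wires enter at $B,C$ and leave at $A,D$. At a relay they enter at $A,U$ and leave at $B,V$.

The constraint of a gate or relay stays true when the values at which wires enter are decreased and those at which wires leave are increased. So a schedule restricts to a solution of the network. Conversely, given a solution with distinct values, give each terminal a value close to that of its point, on the appropriate side. Extend over wires and gadgets as described. Then append the idle corners, and at the very end the points $s,s'$ that have no value yet. No other vertex occurs in a condition, so this yields a schedule.
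\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problem is in NP. A triangulation on $n$ lattice points has at most $\binom n4$ tetrahedra. One can check in polynomial time that a list of tetrahedra is a flag unimodular triangulation of $P$, and regularity is a linear program.

For hardness, start with a network, build the board of Lemma~\ref{lemma:layout}, and take the floor $f$ of Lemma~\ref{lemma:board}. The lattice points of $P_f$ can be listed in polynomial time. By Theorem~\ref{thm:schedule}, $P_f$ has a quadratic triangulation if and only if the network has a solution, and deciding this is NP-hard by Proposition~\ref{prop:network}. Properties (1), (2) and (3) hold by Lemmas~\ref{lemma:regular}, \ref{lemma:board} and~\ref{lemma:groebner}.
\end{proof}

\begin{remark}
Because of (1)--(3), the reduction does not determine the complexity of asking, in dimension three, only for a regular unimodular triangulation, a flag unimodular triangulation, or a quadratic Gr\"obner basis. Also, our polytopes are not smooth, so they leave open whether every smooth polytope has a quadratic triangulation (see~\cite{CoreyPayne}).
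\end{remark}

\end{document}
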